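# Tree 3-spanners of chordal and bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *tree $t$-spanner* of a graph $G$ is a spanning tree in which the ends of every edge of $G$ are at distance at most $t$. Deciding whether one exists is NP-complete on chordal graphs for every $t\ge4$, and on bipartite graphs for every $t\ge5$. In 2002, Brandstädt, Dragan, Le and Le left the case $t=3$ open for chordal graphs, even for path graphs that are strongly chordal.

We solve this case in polynomial time. More strongly, we find a tree 3-spanner of minimum total weight in an $n$-vertex chordal graph with $O(n^3)$ minimum cut computations. We also give a polynomial algorithm for tree 3-spanners of bipartite graphs. This determines the complexity of the problem on both classes for every $t$. Both algorithms describe a tree by the sides that vertices take with respect to a fixed edge; in the chordal case, this echoes an encoding in the work of Chaplick and Stacho on vertex leafage.

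## 1. Introduction

All graphs below are finite, simple and undirected. The input graph $G=(V,E)$ is connected and has $n\ge2$ vertices and $m$ edges. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$. A *component of $X$* is the vertex set of a component of $G[X]$. Distance in a tree $T$ is denoted by $d_T$ and always counts edges. A graph is *chordal* when all its induced cycles are triangles.

**Definition 1.** For an integer $t\ge1$, a *tree $t$-spanner* of $G$ is a spanning tree $T$ of $G$ with $d_T(x,y)\le t$ for all $xy\in E$. The problem Tree $t$-Spanner asks whether $G$ has one.

Cai and Corneil [5] solved this problem in linear time for $t\le2$ and proved it NP-complete for each $t\ge4$. The value $t=3$, which they did not decide, has since been studied class by class. For instance, it is polynomial on planar graphs [7].

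Brandstädt, Dragan, Le and Le [3] proved NP-completeness on chordal graphs for each $t\ge4$. They stated $t=3$ as open, even for undirected path graphs that are strongly chordal. Algorithms are known for directed path graphs [8], and for very strongly chordal graphs, 1-split graphs and chordal graphs of diameter at most 2 [3].

The situation for bipartite graphs is similar. The problem is NP-complete for each $t\ge5$, even on chordal bipartite graphs [4]. For $t=3$, it has been solved on subclasses such as regular bipartite graphs [10] and bipartite ATE-free graphs [4].

The algorithms closest to ours are due to Papoutsakis. He finds tree 3-spanners of diameter at most 5 by fixing the central edge and propagating implications [11], and he glues partial spanners by dynamic programming in graphs of bounded degree [12]. A preprint of Lin and Lin [9] announces a polynomial existence test for $t=3$ on all graphs. We have not confirmed that announcement and do not treat it as established. Nothing below depends on it, and an existence test would not give the weighted statement of Theorem 2.

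A related encoding appears in the study of vertex leafage by Chaplick and Stacho [6]. In their hardness proof, a clique tree has a central edge $AB$, and every other node hangs on $A$ or on $B$. The tree thus becomes a Boolean assignment, and a clause pays an extra leaf exactly when all its variables take the same side. Their algorithm for bounded leafage enumerates the edges at the branching nodes and leaves the rest to a polynomial subroutine.

Our chordal algorithm echoes their two-sided encoding. In a tree 3-spanner, every clique of $G$ hangs on the two ends of one edge. We enumerate that edge and treat the sides as Boolean variables. The one-sided assignments are again the exceptional ones, but here they receive a *discount* instead of a penalty. The penalty in [6] encodes not-all-equal satisfiability, whereas a discount can be expressed by a minimum cut.

Our results are the following.

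**Theorem 2.** *There is a polynomial time algorithm that, given a chordal graph $G$ and weights $\omega:E\to\mathbb Z_{\ge0}$, finds a tree 3-spanner of $G$ of minimum total weight or reports that $G$ has none. It uses $O(n^3)$ minimum cut computations in networks with $O(n)$ nodes and $O(m)$ arcs.*

**Theorem 3.** *There is a polynomial time algorithm that, given a bipartite graph $G$, finds a tree 3-spanner of $G$ or reports that $G$ has none.*

**Corollary 4.**

(i) *On chordal graphs, Tree $t$-Spanner is polynomial for $t\le3$ and NP-complete for $t\ge4$.*

(ii) *On bipartite graphs, and on chordal bipartite graphs, it is polynomial for $t\le4$ and NP-complete for $t\ge5$.*

(iii) *For a strongly chordal graph, the least $t$ for which a tree $t$-spanner exists can be computed in polynomial time.*

In §2 we derive a recurrence for partial spanners of chordal graphs. It has exponentially many states, and in §3 we evaluate it by minimum cuts, which proves Theorem 2. In §4 we prove Theorem 3 and Corollary 4. Some remaining questions are collected in §5.

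## 2. Elimination Orderings and Frames

In this section and the next, $G$ is chordal. We fix an ordering of $V$ in which the later neighbours of each vertex form a clique. Such an ordering can be found in linear time [15]. Let $r$ be its last vertex.

For $w\in V$, consider the set formed by $w$ and all earlier vertices, and let $H_w$ be its component containing $w$. Put $S_w=N(H_w)$ and $C_w=S_w\cup\{w\}$. In particular, $H_r=V$ and $S_r=\emptyset$. The next fact is standard.

**Fact 5.**

(i) *$S_w$ is the set of later neighbours of $w$. Hence $C_w$ is a clique and $\sum_w|S_w|=m$.*

(ii) *Each component of $H_w\setminus\{w\}$ equals $H_z$, where $z$ is its last vertex, and $w\in S_z\subseteq C_w$.*

**Proof.** Later neighbours of $w$ clearly lie in $S_w$. Conversely, each $s\in S_w$ comes after $w$. Take a shortest path from $w$ to $s$ with interior in $H_w$. If it had interior vertices, the two path neighbours of the earliest one would be adjacent, giving a shorter path. So $ws\in E$. For (ii), all neighbours of the component lie in $C_w$ and thus come after $z$. ∎

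We call the vertices $z$ in (ii) the *children* of $w$.

For a tree $T$ and $S\subseteq V(T)$, let $T\langle S\rangle$ be the smallest subtree of $T$ containing $S$. It is empty if $S=\emptyset$. A *frame* on a clique $S$ is a subtree $D$ of $G$ of diameter at most 3 with $S\subseteq V(D)$ and $D\langle S\rangle=D$. A frame may use vertices outside $S$, but its leaves lie in $S$.

An *extension* of a frame $D$ on $S_w$ is a subtree $T\supseteq D$ of $G$, with vertex set $V(D)\cup H_w$, such that $d_T(x,y)\le3$ for every edge $xy$ of $G$ with an end in $H_w$. Its *cost* is the total weight of the edges of $T$ with an end in $H_w$. Let $f_w(D)$ be the least cost of an extension, or $\infty$ if there is none. Then $f_r(\emptyset)$ is the minimum weight of a tree 3-spanner of $G$.

For a frame $D'$ on $C_w$, let $\omega_w(D')$ be the total weight of the edges of $D'$ that join $w$ to $S_w$.

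**Lemma 6.** *Every frame $D$ on $S_w$ satisfies*
$$f_w(D)=\min_{D'}\Big(\omega_w(D')+\sum_{z\text{ child of }w}f_z\big(D'\langle S_z\rangle\big)\Big),\tag{$\star$}$$
*where $D'$ ranges over the frames on $C_w$ with $D'\langle S_w\rangle=D$.*

**Proof.** Let $T$ be an extension of $D$, and put $D'=T\langle C_w\rangle$. Any two vertices of $C_w$ are within distance 3 in $T$. So $D'$ is a frame, and $D'\langle S_w\rangle=D$.

For a child $z$, let $D_z=D'\langle S_z\rangle$ and $T_z=T[V(D_z)\cup H_z]$. A path of $T$ from a vertex of $H_z$ to $w$ first leaves $H_z$ at a vertex of $S_z$. Hence $T_z$ is connected, and so it is an extension of $D_z$.

An edge of $T$ with an end in $H_w$ is of one of two kinds. Either it joins $w$ to $S_w$ and lies in $D'$, or it has an end in exactly one $H_z$ and lies in $T_z$. This gives "$\ge$" in $(\star)$.

For the other inequality, take any $D'$ allowed in $(\star)$ and again write $D_z=D'\langle S_z\rangle$.

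(1) *We have $V(D')\subseteq V(D)\cup H_w$. Every vertex of $D'$ in $H_z$, and every edge of $D'$ at such a vertex, belongs to $D_z$.*

The tree $D'$ arises from $D$ by adding a possibly trivial path starting at $w$. This path cannot leave $H_w$ without meeting $S_w$, which gives the first statement.

Now consider an edge of $D'$ at a vertex $y\in H_z$. It lies on a path of $D'$ between two vertices of $C_w$, and these are outside $H_z$. Follow this path from $y$ in both directions until it leaves $H_z$. The resulting subpath contains the edge and joins two vertices of $S_z$, so it lies in $D_z$. Thus (1) holds.

Let $T_z$ be an optimal extension of $D_z$ for each child $z$, and let $T=D'\cup\bigcup_zT_z$. By (1), $T_z$ meets $D'$ exactly in $D_z$, and distinct trees $T_z$ are disjoint outside $D'$. Hence $T$ is a tree on $V(D)\cup H_w$.

The ends of an edge of $G$ from $w$ to $S_w$ are within distance 3 in $D'$. The ends of an edge of $G$ meeting $H_z$ are within distance 3 in $T_z$. So $T$ is an extension of $D$. By (1), all edges of $T$ with an end in $H_z$ lie in $T_z$. The cost of $T$ is therefore the term of $(\star)$ given by $D'$. ∎

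A frame is *wide* if its diameter is 3, and *narrow* otherwise. If $|S|\le1$, there is just one frame on $S$. If $|S|\ge2$, a narrow frame on $S$ is a star determined by its centre. So a clique has at most $n$ narrow frames, while it may have exponentially many wide ones.

## 3. Tree 3-Spanner is Polynomial on Chordal Graphs

We now prove Theorem 2. The plan is to tabulate $f_w$ on narrow frames, and to store its values on all wide frames with a given central edge in a single network.

Fix an edge $uv$ of $G$. An *assignment* on a clique $S$ is a map $\sigma:S\setminus\{u,v\}\to\{u,v\}$. Let $B(\sigma)$ be the tree formed by $uv$ and the edges $x\sigma(x)$. We call $\sigma$ *admissible* if $B(\sigma)$ is a subgraph of $G$. We call it *mixed* if it takes both values, and *one-sided* otherwise.

The wide frames on $S$ with central edge $uv$ are exactly the trees $B(\sigma)$ with $\sigma$ admissible and mixed. If $\sigma$ is admissible and one-sided, then $B(\sigma)\langle S\rangle$ is a narrow frame.

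For an assignment $\sigma$ on $S_w$, define
$$g_w(\sigma)=\begin{cases}f_w\big(B(\sigma)\langle S_w\rangle\big)&\text{if $\sigma$ is admissible,}\\ \infty&\text{otherwise.}\end{cases}$$

For an admissible assignment $\sigma'$ on $C_w$, let $\kappa_w(\sigma')$ be the weight of the edges of $B(\sigma')$ that join $w$ to $S_w$. Put $\kappa_w(\sigma')=\infty$ if $\sigma'$ is not admissible. Note that $\kappa_w$ is a constant plus a sum of nonnegative *unary* terms, each depending on a single value $\sigma'(x)$. Finally, define
$$h_w(\sigma)=\min_{\sigma'}\Big(\kappa_w(\sigma')+\sum_{z\text{ child of }w}g_z(\sigma'|_{S_z})\Big),\tag{$\star\star$}$$
where $\sigma'$ ranges over the one or two assignments on $C_w$ that extend $\sigma$. All these functions depend on $uv$, which we omit from the notation.

**Lemma 7.** *We have $g_w(\sigma)\le h_w(\sigma)$ for all $\sigma$, with equality if $\sigma$ is mixed.*

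**Proof.** If $\sigma$ is not admissible, both sides are infinite. So let $\sigma$ be admissible, and put $D=B(\sigma)\langle S_w\rangle$.

Each admissible $\sigma'$ in $(\star\star)$ gives a frame $D'=B(\sigma')\langle C_w\rangle$ with $D'\langle S_w\rangle=D$. The term of $\sigma'$ in $(\star\star)$ equals the term of $D'$ in $(\star)$. Hence $g_w(\sigma)\le h_w(\sigma)$.

Suppose that $\sigma$ is mixed, say $\sigma(x)=u$ and $\sigma(y)=v$. Then $D=B(\sigma)$ contains the path $x,u,v,y$. In any frame $D'$ allowed in $(\star)$, the vertex $w$ is within distance 3 of both $x$ and $y$. So $w$ is one of $u,v$ or is adjacent in $D'$ to one of them. Thus $D'=B(\sigma')$ for an admissible $\sigma'$ extending $\sigma$, and the two minima have the same finite terms. ∎

In other words, $g_w$ is obtained from $h_w$ by lowering its values on the one-sided assignments.

Identify $u$ with 0 and $v$ with 1. A *cut expression* in Boolean variables is a sum of a constant, unary terms, and terms $a\,\xi(1-\eta)$ with $a\ge0$. Its minimum can be found by one minimum cut computation, in a network whose numbers of nodes and arcs are linear in the numbers of variables and terms [13].

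A *cut function* of $\sigma$ is the minimum of a cut expression over all its variables other than the values $\sigma(x)$. Thus a cut function can be evaluated by one minimum cut. Sums of cut functions are cut functions, since their auxiliary variables can be kept disjoint. Minimizing over a further variable also gives a cut function.

We need one more operation, which comes from the selection problem of Rhys [14] and Balinski [1]. For $\delta\ge0$, consider the cut functions
$$\min_{\xi\in\{0,1\}}\delta\,\xi\Big(\sum_x\big(1-\sigma(x)\big)-1\Big)\qquad\text{and}\qquad\min_{\xi\in\{0,1\}}\delta\,(1-\xi)\Big(\sum_x\sigma(x)-1\Big).$$
The first equals $-\delta$ at $\sigma\equiv1$ and 0 elsewhere. The second equals $-\delta$ at $\sigma\equiv0$ and 0 elsewhere. We call them *discounts* of size $\delta$ at these assignments.

**Proof of Theorem 2.** Let $\Lambda=1+n\sum_{e\in E}\omega(e)$. This exceeds every finite value of $g_w$ and every finite term of $(\star\star)$. A real-valued function $\varphi$ *represents* a function $g$ if $\varphi=g$ wherever $g$ is finite and $\varphi\ge\Lambda$ elsewhere.

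The following algorithm builds a cut function $\varphi_w$ for each vertex $w$ and each edge $uv$.

> **Algorithm 1.**
> *Input:* a chordal graph $G$ with edge weights $\omega$.
> *Output:* the minimum weight of a tree 3-spanner of $G$.
>
> 1. For each $w$, in the order fixed in §2, carry out lines 2–4.
> 2. Compute $f_w(D)$ from $(\star)$ for every narrow frame $D$ on $S_w$.
> 3. For each edge $uv$, form $\psi_w$ from the right side of $(\star\star)$ by replacing each $g_z$ by $\varphi_z$, and each infinite unary value in $\kappa_w$ by $\Lambda$.
> 4. For each edge $uv$, obtain $\varphi_w$ from $\psi_w$ by adding a discount of size $\psi_w(\sigma)-g_w(\sigma)$ at each one-sided $\sigma$ with $g_w(\sigma)<\infty$.
> 5. Return $f_r(\emptyset)$.

(2) *The values in line 2 can be computed from the data stored for the children of $w$. For every edge $uv$, the function $\varphi_w$ is a cut function representing $g_w$.*

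We use induction along the ordering. Line 2 needs the values $f_z(D'\langle S_z\rangle)$. If the frame $D'\langle S_z\rangle$ is narrow, its value has been tabulated. If it is wide, its value is a value of $g_z$ for its central edge, and we obtain it by evaluating the corresponding $\varphi_z$. A result of at least $\Lambda$ means $\infty$.

The function $\psi_w$ is a cut function by the closure properties above. It represents $h_w$, because $\kappa_w$ and all $\varphi_z$ are nonnegative. By Lemma 7, $\psi_w$ therefore has the required value at each mixed assignment. It also has the required value wherever $g_w=\infty$, since $h_w=\infty$ there.

There remain the one-sided $\sigma$ with $g_w(\sigma)<\infty$. Their values $g_w(\sigma)$ are known from line 2. We have either $\psi_w(\sigma)=h_w(\sigma)\ge g_w(\sigma)$ or $\psi_w(\sigma)\ge\Lambda>g_w(\sigma)$. So the discounts in line 4 have nonnegative size. They correct these values and change no others. Thus (2) holds.

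We turn to the running time. The expression for $\varphi_w$ has a variable for each vertex of $(H_w\cup S_w)\setminus\{u,v\}$. Each $z\in H_w$ contributes at most two further variables and $O(|C_z|)$ terms. By Fact 5, there are $O(n)$ variables and $O(m)$ terms in total. Discounts are nonpositive, so $\psi_w\le(n+m)\Lambda$, and all numbers have polynomial length.

In line 2, a frame $D'$ consists of $D$ and a path from $w$ to $D$.

- If $|S_w|\le1$, there is one $D$ and there are $O(n^2)$ possible paths.
- If $|S_w|\ge2$, there are at most $n$ frames $D$, and the path has length at most 2. Length 2 requires it to end at a centre of the star $D$. So there are $O(n)$ paths for each $D$.

Each $w$ thus gives $O(n^2)$ frames $D'$, and each of these needs at most one minimum cut per child. There are $n-1$ children altogether, so line 2 uses $O(n^3)$ minimum cuts overall. Line 4 uses $O(nm)$.

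To construct an optimal tree, start with the empty frame at $r$. At a vertex $w$ with frame $D$, find a minimizer $D'$ in $(\star)$, and pass $D'\langle S_z\rangle$ to each child $z$. There are $O(n^2)$ candidates for $D'$ if $D$ is narrow, and at most two if it is wide. By the proof of Lemma 6, the union of the chosen frames is a tree 3-spanner of minimum weight. ∎

## 4. Tree 3-Spanner is Polynomial on Bipartite Graphs

In this section $G$ is bipartite, and we prove Theorem 3. We again fix an edge $uv$ and ask which sets of vertices can lie on the side of $v$. These sets turn out to be closed under union, and each vertex that lies in one of them lies in a least one. The whole family can therefore be stored in polynomial space.

For each ordered pair $(u,v)$ of adjacent vertices, put $\mathcal F_0(u,v)=\{\emptyset\}$. For $k\ge1$, let $\mathcal F_k(u,v)$ consist of the sets $X\subseteq V\setminus\{u,v\}$ for which some $Z\subseteq X\cap N(v)$ satisfies the following.

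- **(B1)** $N(X)\subseteq N[u]$.
- **(B2)** Every vertex of $X$ with a neighbour outside $X\cup\{u,v\}$ lies in $Z$.
- **(B3)** Every component of $X\setminus Z$ belongs to $\mathcal F_{k-1}(v,d)$ for some $d\in Z$.

We call $Z$ a *witness* for $X$, and write $Z_X$ for a fixed witness. One should think of $X$ as the proper descendants of $v$ in a rooted spanner, and of $Z$ as the children of $v$.

The families grow with $k$. By (B3), a nonempty member $X$ has a nonempty witness, so $v\in N(X)$. Since $G$ is bipartite, a witness is disjoint from $N[u]$.

**Lemma 8.** *Let $X\in\mathcal F_k(u,v)$.*

(a) *Let $R\subseteq X$ satisfy $N(R)\subseteq N[u]$, and suppose that every vertex of $R$ with a neighbour outside $R\cup\{u,v\}$ lies in $Z_X$. Then $R\in\mathcal F_k(u,v)$. In particular, this holds for every union of components of $X$.*

(b) *If $Y\in\mathcal F_k(u,v)$, then $X\cup Y\in\mathcal F_k(u,v)$.*

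(c) *Let $Y\in\mathcal F_k(u,v')$ with $v'\ne v$. If $v\in Y$, then $Z_X\subseteq Y$. If $v\notin Y$, then $X\cap Y\in\mathcal F_k(u,v')$.*

(d) *If a component $L$ of $V\setminus N[u]$ is contained in $X\setminus Z_X$, then $L\in\mathcal F_k(u,v')$ for some $v'\in X$.*

**Proof.** We may assume $k\ge1$.

(a) We check (B3) for the witness $Z_X\cap R$. All neighbours of vertices in $R\setminus Z_X$ lie in $R\cup\{u,v\}$. So a component $Q$ of $R\setminus Z_X$ is also a component of $X\setminus Z_X$, and $Q\in\mathcal F_{k-1}(v,d)$ for some $d\in Z_X$. Since $d\in N(Q)$, we have $d\in R$.

(b) Take $Z=Z_Y\cup(Z_X\setminus Y)$. Conditions (B1) and (B2) are immediate. No edge joins $Y\setminus Z_Y$ to $X\setminus Y$. Hence a component of $(X\cup Y)\setminus Z$ is either a component of $Y\setminus Z_Y$, which satisfies (B3), or a component $R$ of $Q\setminus Y$, where $Q$ is a component of $X\setminus Z_X$. In the latter case, say $Q\in\mathcal F_{k-1}(v,d)$ with $d\in Z_X$.

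We verify the hypothesis of (a) for $R\subseteq Q$ and the pair $(v,d)$. Edges from $R$ to the outside of $Q$ are covered by (B1) and (B2) for $Q$. So let $x\in R$ be adjacent to $y\in Q\cap Y$. As $x\notin Y\cup\{u,v\}$, we get $y\in Z_Y\subseteq N(v)$ and $x\in N(u)$. Then $x$ has the neighbour $u$ outside $Q\cup\{v,d\}$, so $x\in Z_Q$. Therefore $R\in\mathcal F_{k-1}(v,d)$.

It remains to see that $d\in Z$. This is clear if $d\notin Y$. If $d\in Y$, then $d\in Z_Y$, because $d$ has a neighbour in $R$.

(c) The vertices of $Z_X$ are adjacent to $v$ and lie outside $N[u]$. If $v\in Y$, they lie in $Y$ by (B1).

Suppose $v\notin Y$. We apply (a) to $R=X\cap Y\subseteq Y$. We have $N(R)\subseteq N(X)\cup N(Y)\subseteq N[u]$. Let $x\in R$ have a neighbour $y\notin R\cup\{u,v'\}$. If $y\notin Y$, then $x\in Z_Y$. If $y\in Y$, then $y\notin X\cup\{u,v\}$, so $x\in Z_X$. In that case $v$ is a neighbour of $x$ outside $Y\cup\{u,v'\}$, and again $x\in Z_Y$.

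(d) The set $L$ lies in a component $Q$ of $X\setminus Z_X$, and $Q\in\mathcal F_{k-1}(v,d)$ for some $d\in Z_X$. The vertex $d$ lies neither in $N[u]$ nor in $L$, so it has no neighbour in $L$. Hence $L\cap Z_Q=\emptyset$.

Every vertex of $N(L)\cap Q$ is adjacent to $u$ and therefore lies in $Z_Q$. Thus $L$ is a component of $Q\setminus Z_Q$. So $L\in\mathcal F_{k-2}(d,v')$ for some $v'\in Z_Q\subseteq X$, and $v'\in N(L)\subseteq N(u)$. Neither $d$ nor $u$ has a neighbour in $L$, so the same witness shows that $L\in\mathcal F_{k-2}(u,v')$. ∎

**Lemma 9.** *The graph $G$ has a tree 3-spanner if and only if $V\setminus\{u,v\}\in\mathcal F_n(u,v)$ for some pair $(u,v)$ of adjacent vertices.*

**Proof.** Root a tree 3-spanner $T$ at a leaf. Let $v$ have parent $u$, and let $X$ be the set of its proper descendants, all within distance $k$ of $v$. We show by induction on $k$ that $X\in\mathcal F_k(u,v)$, with the set $Z$ of children of $v$ as a witness.

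If $x\in X$ is adjacent to $y\notin X\cup\{v\}$, then $d_T(x,v)+1+d_T(u,y)\le3$. This gives (B1) and (B2). Proper descendants of different children of $v$ are at distance at least 4 in $T$, so they are nonadjacent in $G$. Hence (B3) follows from induction and Lemma 8(a). Now let $u$ be the root.

Conversely, we show by induction on $k$ that each $X\in\mathcal F_k(u,v)$ admits a tree 3-spanner $T$ of $G[X\cup\{v\}]$ with two further properties:

- (α) every vertex of $X$ with a neighbour outside $X\cup\{u,v\}$ is adjacent to $v$ in $T$;
- (β) every vertex of $X\cap N(u)$ is within distance 2 of $v$ in $T$.

Join $v$ to all of $Z_X$. For each component $Q$ of $X\setminus Z_X$, with $d$ as in (B3), add the tree on $Q\cup\{d\}$ given by induction.

An edge from $Q$ to $v$ has its ends within distance 3 by (β) for $Q$. The same holds for an edge from $Q$ to $Z_X\setminus\{d\}$, by (α) for $Q$. So $T$ is a tree 3-spanner. Property (α) follows from (B2). A vertex of $X\cap N(u)$ is not in $Z_X$, so it lies in some $Q$. It is adjacent in $T$ to the corresponding $d$ by (α) for $Q$, which gives (β).

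When $X=V\setminus\{u,v\}$, adding the edge $uv$ yields a tree 3-spanner of $G$, by (β). ∎

A *table for level $k$* lists, for each adjacent pair $(u,v)$ and each vertex $a$, the inclusion-least member of $\mathcal F_k(u,v)$ containing $a$, or records that no member contains $a$. Level 0 has a trivial table. The next lemma shows that the higher tables exist and can be computed.

**Lemma 10.** *Given a table for level $k-1$, an adjacent pair $(u,v)$ and a set $A_0\subseteq V\setminus\{u,v\}$, one can decide in polynomial time whether some member of $\mathcal F_k(u,v)$ contains $A_0$. If so, there is a least such member. It can be computed together with a witness and the vertices $d$ of (B3).*

**Proof.** A *piece* is a set $X$ with $u\notin X$ and $X\in\mathcal F_{k-1}(v,d)$ for some $d\ne u$. We call $d$ a *centre* of $X$. A *cell* is a component of $V\setminus N[v]$. A cell is *free* if it is a piece, and *bound* otherwise.

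Every piece $X$ satisfies $N(X)\subseteq N[v]$. So a cell that meets a piece is contained in it. Also, no edge joins two disjoint pieces, since both its ends would lie in $N(v)$.

For a set $A$, let $M(d,A)$ be the least member of $\mathcal F_{k-1}(v,d)$ containing $A$, if any member contains $A$. By Lemma 8(b), it is the union of the table entries for the vertices of $A$. Trying all $d$, we can find a piece $X_A$ of minimum size containing $A$, or learn that no piece contains $A$. In particular, we can test whether a cell is free.

> **Algorithm 2.**
> *Input:* a table for level $k-1$, a pair $(u,v)$ and a set $A_0$.
> *Output:* the least member of $\mathcal F_k(u,v)$ containing $A_0$, or "none".
>
> 1. Set $Y\leftarrow A_0$. Repeat lines 2–5 until a whole round leaves $Y$ unchanged, and then return $Y$.
> 2. While some edge $yz$ with $y\in Y$ and $z\notin Y\cup\{u,v\}$ has $y\notin N(v)$ or $z\notin N(u)$, add $z$ to $Y$.
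> 3. Start a new list of *groups*, with one group $A$ for each bound cell contained in $Y$. Compute each $X_A$.
> 4. While $X_A\cap X_{A'}\ne\emptyset$ for distinct groups $A,A'$, replace them by the group $A\cup A'$ and compute $X_{A\cup A'}$.
> 5. Add the sets $X_A$ of the current groups to $Y$.
>
> If no piece contains a required group in line 3 or 4, return "none".

There are at most $n$ rounds and at most $n$ merges per round, so the running time is polynomial. We prove correctness in four claims. Note first that, by Lemma 8(a) and minimality, every component of $X_A$ or of $M(d,A)$ contains a cell of the group $A$.

(3) *Let $A$ be a group, let $X=X_A$, and let $P$ be any piece containing $A$. Then $Z_X\subseteq P$, and every bound cell contained in $X$ is contained in $P$.*

Let $d$ be the centre of $X$ to which $Z_X$ refers, and let $e$ be a centre of $P$.

- If $d=e$, then $X=M(d,A)\subseteq P$.
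- If $d\ne e$ and $d\notin P$, then $X\cap P$ is a piece by Lemma 8(c). So $X\subseteq P$ by the minimality of $X$.
- If $d\in P$, then $Z_X\subseteq P$ by Lemma 8(c).

By Lemma 8(d), a cell contained in $X\setminus Z_X$ is a piece with a centre in $X$, and is therefore free. So a bound cell in $X$ meets $Z_X$. It then meets $P$ and is contained in $P$. Thus (3) holds.

(4) *With $A$, $X$ and $P$ as in (3), let $R$ be a piece in which every component contains a bound cell disjoint from $P$. If $R$ meets $X$, then $R$ meets $P$.*

Take a component of $R$ that meets $X$. By (3), it is not contained in $X$. So it contains an edge $yz$ with $y\in X$ and $z\notin X$. Note that $z\neq v$. If $z\ne d$, then $y\in Z_X\subseteq P$ by (B2). If $z=d$, then Lemma 8(c) puts the nonempty set $Z_X\subseteq P$ inside $R$. Thus (4) holds.

(5) *If $A_0\subseteq Y^*\in\mathcal F_k(u,v)$, then Algorithm 2 returns a subset of $Y^*$.*

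Assign to each component of $Y^*\setminus Z_{Y^*}$ a vertex of $Z_{Y^*}$ as in (B3). Let $P_e$ be the union of the components assigned to $e$. By Lemma 8(b), the sets $P_e$ are pairwise disjoint pieces.

We show that, at all times, $Y\subseteq Y^*$ and each group lies in a single $P_e$. In particular, the answer "none" is never given.

Line 2 preserves $Y\subseteq Y^*$ by (B1) and (B2). In line 3, a cell contained in $Y$ is a connected subset of $Y^*\setminus Z_{Y^*}$, so it lies in one $P_e$.

For line 4, suppose that $X_A$ meets $X_{A'}$, while $A\subseteq P_e$ and $A'\subseteq P_{e'}$ with $e\ne e'$. Put $P=M(e,A)\subseteq P_e$ and $P'=M(e',A')\subseteq P_{e'}$. These pieces are disjoint. Applying (4) to $A$ and $P$, with $R=X_{A'}$, shows that $X_{A'}$ meets $P$. Applying (4) to $A'$ and $P'$, with $R=P$, then shows that $P$ meets $P'$. This is a contradiction.

For line 5, let $X=X_A$ have centre $d$. By (3), $Z_X\subseteq Y^*$. Every component of $X$ meets $A\subseteq Y^*$. So if $X\not\subseteq Y^*$, there is an edge $yz$ in $X$ with $y\in Y^*$ and $z\notin Y^*$. By (B1) for $Y^*$, the vertex $z$ is adjacent to $u$. Since $u\notin X\cup\{v,d\}$, condition (B2) for $X$ gives $z\in Z_X\subseteq Y^*$, a contradiction. Thus (5) holds.

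(6) *Any set $Y$ returned by Algorithm 2 belongs to $\mathcal F_k(u,v)$.*

Let $\mathcal P$ consist of the final sets $X_A$ and the free cells in $Y$ that are contained in none of them. These are pairwise disjoint pieces inside $Y$, so no edge joins two of them. Put $Z=Y\setminus\bigcup\mathcal P$.

By line 2, every cell meeting $Y$ is contained in $Y$, and it is then covered by $\mathcal P$. Hence $Z\subseteq N(v)$.

Let $y\in Y$ have a neighbour $z\notin Y\cup\{u,v\}$. By line 2, $z\in N(u)$, which gives (B1). As $G$ is bipartite, $z\notin N[v]$. So $y$ lies in no member of $\mathcal P$, which gives (B2).

Finally, a component $Q$ of $Y\setminus Z$ is a component of a member of $\mathcal P$. By Lemma 8(a), $Q\in\mathcal F_{k-1}(v,d)$ for some $d\ne u$. The nonempty set $Z_Q$ consists of neighbours of $d$ outside $N(v)$, so line 2 forces $d\in Y$. Since $d\in N(Q)$, we have $d\in Z$, which gives (B3). Thus (6) holds.

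Claims (5) and (6) together prove the lemma. ∎

**Proof of Theorem 3.** Compute the tables for levels $1,\ldots,n$ by $O(n^2m)$ calls of Algorithm 2 with $|A_0|=1$. Then, for each adjacent pair $(u,v)$, run it at level $n$ with $A_0=V\setminus\{u,v\}$. By Lemma 9, one of these calls succeeds if and only if $G$ has a tree 3-spanner.

To build the tree, observe that a call on a member $X$ of $\mathcal F_k(u,v)$ returns $X$ itself, with a witness $Z$ and the vertices $d$ of (B3). Join $v$ to $Z$ and recurse on the components of $X\setminus Z$, as in Lemma 9. The witnesses found are disjoint and nonempty, so at most $n$ further calls are needed. ∎

**Proof of Corollary 4.** The cases $t\le2$ are solved in [5], and the hardness statements are those of [3] and [4]. Theorem 2 completes (i).

In a spanning tree of a bipartite graph, the ends of any edge of the graph are at odd distance. So tree 4-spanners and tree 3-spanners coincide, and Theorem 3 completes (ii).

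Every connected strongly chordal graph has a tree 4-spanner [2], so (iii) follows from (i). ∎

## 5. Concluding Remarks

We have shown that tree 3-spanners of chordal graphs can be found in polynomial time, which answers the question of [3], and that the same is true for bipartite graphs. Together with the earlier hardness results, this locates the threshold for NP-completeness at $t=4$ for chordal graphs and at $t=5$ for bipartite graphs.

Two extensions are immediate. First, Theorem 2 handles prescribed and forbidden edges. Give weight 0 to a set $F$ of prescribed edges, weight 2 to the forbidden edges and weight 1 to the rest, and test whether the optimum is $n-1-|F|$. Second, Theorem 3 covers all triangle-free graphs. In such a graph, every edge outside a tree 3-spanner closes a 4-cycle with the tree, so a triangle-free graph with a tree 3-spanner is bipartite.

We do not know whether a tree 3-spanner of minimum weight can be found in polynomial time in bipartite graphs. We have also not tried to optimize the running times, and it would be interesting to solve the unweighted chordal case in $O(nm)$ time.
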